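\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\peaks}{\mathscr M}

\begin{document}
\title{Sharp Deviation Bounds for Kolmogorov Signatures:\\ Counting Modes with Minimax Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kolmogorov signatures of a signal are its distances, in the Kolmogorov norm, to the sets of functions with a given number of modes. Bauer, Munk, Sieling, and Wardetzky showed that $n$ Gaussian observations determine all signatures to within $t\sigma/\sqrt n$, except with probability $2e^{-t^2/2}$. We replace this bound by $3e^{-4t^2}$, and obtain the same eightfold gain under their general moment condition. The worst-case probability is asymptotically $\frac32e^{-4t^2}$. Over all estimators, the smallest error probability is of exact order $t^{-1/2}e^{-4t^2}$, both for estimating signatures and for counting modes, and slightly shrunken signatures attain it. The rate $1/\sqrt n$ persists when the maximum over the signatures is replaced by an $\ell^p$ norm, if and only if $p>2$. The main tool is a max--min formula for signatures, derived from taut strings.
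\end{abstract}
AMS subject classification: Primary 62G05, 62G20; secondary 60J65

\section{Introduction}

Persistent homology measures the prominence of a mode by the perturbation, in the sup norm, that is needed to remove it. Bauer, Munk, Sieling, and Wardetzky~\cite{BMSW} proposed to measure this perturbation in the Kolmogorov norm, the sup norm of the antiderivative. The resulting \emph{Kolmogorov signature} $s_k(f)$ is the distance from $f:[0,1]\to\RR$ to the functions with at most $k$ inner local maxima. Since integration averages the noise, signatures can be estimated from raw data.

We work in their regression model
\begin{equation}\label{model}
Y_i=f_i+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where the $f_i$ are equidistant samples of the signal and the $\epsilon_i$ are independent, centered, and satisfy
\begin{equation}\label{moments}
\EE|\epsilon_i|^j\le v\,j!\,\kappa^{j-2}/2\qquad\text{for all }j\ge2.
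\end{equation}
By \emph{Gaussian noise} we mean $\epsilon_i\sim\mathcal N(0,\sigma^2)$. Vectors are identified with step functions on $n$ equal cells, so $f$ stands for the quantized signal of~\cite{BMSW}. Put
\[
\Delta=\max_{k\ge0}|s_k(Y)-s_k(f)|.
\]
The confidence bands and the mode estimates of~\cite{BMSW} all rest on the inequality
\begin{equation}\label{old}
\PP(\Delta\ge\delta)\le2\exp\Big(-\frac{n\delta^2}{2v+2\kappa\delta}\Big),
\end{equation}
which for Gaussian noise becomes $\PP(\Delta\ge t\sigma/\sqrt n)\le2e^{-t^2/2}$. We know of no later improvement. This article answers the following question: \emph{What is the true size of this probability, and can any other estimator do better?}

\paragraph*{Inference for Kolmogorov signatures}
Theorem~\ref{thm:main} shows that under~\eqref{moments} alone
\[
\PP(\Delta\ge\delta)\le C\exp\Big(-\frac{4n\delta^2}{v+C\delta}\Big),\qquad C=C(v,\kappa),
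\]
and it also gives a version with numerical constants. For Gaussian noise it yields, for all $f$, $n$, and $t$,
\[
\PP\big(\Delta\ge t\sigma/\sqrt n\big)\le1-\prod_{j\ge1}\big(1-e^{-4jt^2}\big)^3\le3e^{-4t^2}.
\]
The half-width of the $95\%$ band thus drops from $2.72\,\sigma/\sqrt n$ to $1.02\,\sigma/\sqrt n$. The gain has a simple cause: signatures do not see additive constants. It takes more work to show that nothing further can be gained. Theorem~\ref{thm:tail} identifies the worst case, including its constant. For i.i.d.\ noise of variance $\sigma^2$ and $1\ll t\ll n^{1/6}$,
\[
\sup_f\PP\big(\Delta\ge t\sigma/\sqrt n\big)=\big(\tfrac32+o(1)\big)e^{-4t^2}.
\]
Hence the best constant $C$ in a Gaussian bound $Ce^{-4t^2}$ valid for \emph{all} $t$ lies in $[\frac32,3]$. We do not determine it.

\paragraph*{Kolmogorov signatures vs.\ arbitrary estimators}
For Gaussian noise, Theorem~\ref{thm:minimax} shows that the minimax probability of an error of size $t\sigma/\sqrt n$ is of order $t^{-1/2}e^{-4t^2}$. The same is true of the probability of miscounting the modes of a signal whose positive signatures are at least $2t\sigma/\sqrt n$. So the empirical signatures have the best possible exponent, and they lose a factor $\sqrt t$. Subtracting $\frac{\log t}{16t}\,\sigma/\sqrt n$ from each of them removes this loss.

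\paragraph*{Beyond the largest error}
The quantity $\Delta$ ignores how many signatures are inaccurate. Theorem~\ref{thm:lp} bounds the $\ell^p$ norm of the whole error sequence by $O(1/\sqrt n)$ for every $p>2$, with the same Gaussian tail $e^{-4t^2}$. This fails for $p=2$.

\paragraph*{Taut strings and earlier work}
For densities, the Kolmogorov distance to unimodality is the dip of Hartigan and Hartigan~\cite{HH}. Its equivalence with the excess mass~\cite{MS,CH} is a forerunner of our max--min formula. A related test of monotonicity in regression is due to Durot~\cite{Durot}, and we use the description of its limit law by Balabdaoui and Pitman~\cite{BP}. Multiscale tests~\cite{DS} are optimal for a different notion of separation, which we do not consider. Taut strings were used to control local extrema in~\cite{MvdG,DK}. The fact that their jumps can only disappear as the tube widens is known from~\cite{FHHT,BMSW}, and Chatterjee~\cite{Chatterjee} gave a min--max formula for their fitted values. Our contrasts are unbalanced Haar functions, as in~\cite{Fryzlewicz}, and the $\ell^p$ estimates are in the spirit of the $L_p$ stability of persistence~\cite{CEHM}.

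\section{Modes and signatures}\label{sec:signatures}

\paragraph*{Modes}
Fix $n\ge3$. Let $X\cong\RR^n$ be the space of functions that are constant on the cells of the grid $\{0,\frac1n,\dots,1\}$. We write $F,G,H$ for the antiderivatives of $f,g,h$ that vanish at $0$. The number of modes $\peaks(f)$ is the number of up-jumps of $f$ whose next jump is a down-jump. With $X_k=\{g\in X:\peaks(g)\le k\}$,
\[
s_k(f)=\min_{g\in X_k}\|F-G\|_\infty,\qquad s(f)=(s_k(f))_{k\ge0}.
\]
As $X_k$ is closed, $s_k(f)>0$ if and only if $k<\peaks(f)$.

\paragraph*{Stability modulo constants}
For continuous $H$ with $H(0)=0$, define
\[
N(H)=\min_{\lambda\in\RR}\max_{0\le x\le1}|H(x)-\lambda x|,\qquad
A(H)=\sup_{0<m<b\le1}\frac{mH(b)-bH(m)}{m+b}.
\]
Note that $A\ge0$. For $h\in X$, the last quotient is monotone in each variable on each cell. So if $A(H)>0$, it is attained at grid points.

\begin{lemma}\label{lem:N}
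One has $N(H)=\max\{A(H),A(-H)\}$. For $f,h\in X$ and all $k$,
\[
|s_k(f+h)-s_k(f)|\le N(H).
\]
\end{lemma}
\begin{proof}
For $t>0$, the inequality $N(H)\le t$ means that $(H(x)-t)/x\le(H(x')+t)/x'$ for all $x,x'\in(0,1]$. This gives the first claim. Adding a constant maps $X_k$ onto itself, so $s_k(f+h)=s_k(f+h-\lambda)$. The second claim follows because the distance to a set is $1$-Lipschitz.
\end{proof}

\paragraph*{Contrasts}
A \emph{triple} is $\tau=(a,m,b)$ with $0\le a<m<b\le1$. Write $l=m-a$ and $r=b-m$. Put $\omega=0$ if $a=0$, and $\omega=1$ otherwise. The \emph{contrast} of $h$ at $\tau$ is
\[
T_h(\tau)=\frac{lH(b)-(l+r)H(m)+rH(a)}{2l+(1+\omega)r}=\int_0^1\psi_\tau h,\qquad
\psi_\tau=\frac{l\mathbf 1_{[m,b]}-r\mathbf 1_{[a,m]}}{2l+(1+\omega)r}.
\]
We write $T_H$ when only $H$ is given. The contrast is a positive multiple of the mean of $h$ on $[m,b]$ minus its mean on $[a,m]$. For $a=0$ it is the quotient that defines $A$. For $a>0$ it is half the signed height, at $m$, of the chord over $[a,b]$ above the graph of $H$. Since $(2l+r)^2\ge8lr$ and $(2l+r)^2\ge4l(l+r)$, we have
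\begin{equation}\label{psi}
|T_H(\tau)|\le\|H\|_\infty,\qquad
\|\psi_\tau\|_{L^2}^2=\frac{lr(l+r)}{(2l+(1+\omega)r)^2}\le\min\Big\{\frac{b-a}8,\frac r4\Big\}.
\end{equation}

A \emph{$k$-certificate} is a sequence of grid triples $\tau_i=(a_i,m_i,b_i)$, $0\le i\le2k+1$, with $b_i\le m_{i+1}$ and $m_i\le a_{i+1}$ for $i\le 2k$. Only $\tau_0$ can start at $0$. The next three results are proved in Section~\ref{sec:strings}.

\begin{theorem}[Max--min formula]\label{thm:maxmin}
For $f\in X$,
\[
s_k(f)=\max\Big\{0,\ \max_{(\tau_i)}\ \min_{0\le i\le2k+1}(-1)^iT_f(\tau_i)\Big\},
\]
where $(\tau_i)$ runs over all $k$-certificates.
\end{theorem}

Upward and downward errors behave differently. To separate them, let
\[
Q(H)=\sup_{a>0}|T_H(a,m,b)|,\qquad
D_\mu(H)=\sup\big\{-T_H(0,m,b):\ m=\mu\text{ or }m>\tfrac34\text{ or }b\le\tfrac34\big\}.
\]
The functionals $N,A,Q,D_\mu$ are positively homogeneous and $1$-Lipschitz in the sup norm.

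\begin{proposition}[One-sided stability]\label{prop:onesided}
For every $f\in X$ there is $\mu\in(0,\frac34]$ such that, for all $h\in X$ and all $k$,
\[
-\max\{D_\mu(H),Q(H)\}\le s_k(f+h)-s_k(f)\le\max\{A(H),Q(H)\}.
\]
\end{proposition}

Only the grid values of $H$ matter in Lemma~\ref{lem:N} and Proposition~\ref{prop:onesided}. In both, $H$ may be replaced by any continuous function with the same grid values.

\begin{proposition}[Stability in $\ell^p$]\label{prop:lp}
Let $f,h\in X$, $0<\gamma\le1$, and $\gamma p>1$. Write $[H]_\gamma$ for the H\"older seminorm of $H$. Then
\[
\|s(f+h)-s(f)\|_{\ell^2}\le\frac{\|h\|_{L^2}}{\sqrt8},\qquad
\|s(f+h)-s(f)\|_{\ell^p}\le2\Big(\sum_{i\ge1}i^{-\gamma p}\Big)^{1/p}[H]_\gamma.
\]
\end{proposition}

\section{Statistical perspective}

Throughout this section, $B$ is a standard Brownian motion and $\bar\Phi$ is the standard normal tail. Unspecified constants may change from line to line.

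\subsection{Deviation bounds for Kolmogorov signatures}

\begin{theorem}\label{thm:main}
Assume~\eqref{model} and~\eqref{moments}. The following hold for all $f$, $n$, and $\delta>0$.
\begin{enumerate}
\item[(a)] With $t^2=n\delta^2/(v+5\kappa\delta)$, one has $\PP(\Delta\ge\delta)\le(27+103t)\,e^{-4t^2}$.
\item[(b)] With $C=C(v,\kappa)$, one has $\PP(\Delta\ge\delta)\le C\exp\big(-4n\delta^2/(v+C\delta)\big)$.
\item[(c)] For Gaussian noise and $t=\delta\sqrt n/\sigma$,
\[
\PP(\Delta\ge\delta)\le1-\prod_{j\ge1}(1-e^{-4jt^2})^3\le3e^{-4t^2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tail}
Let the noise be i.i.d., with a fixed law that satisfies~\eqref{moments} and has variance $\sigma^2>0$. If $t=t_n\to\infty$ and $t=o(n^{1/6})$, then
\[
\sup_{f\in X}\PP\big(\Delta\ge t\sigma/\sqrt n\big)=\big(\tfrac32+o(1)\big)e^{-4t^2}.
\]
\end{theorem}

We first compute with Brownian motion, and then transfer the results by a coupling.

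\begin{lemma}\label{lem:BM}
Let $t>0$ and $q=e^{-4t^2}$. Then
\begin{enumerate}
\item[(i)] $\PP(N(B)\le t)=\prod_{j\ge1}(1-q^j)^3$;
\item[(ii)] $3q/(2+q^3)\le\PP(A(B)\ge t)\le3q/2$;
\item[(iii)] $\PP(Q(B)\ge t)\le8q^2$;
\item[(iv)] $\PP(D_\mu(B)\ge t)\le Cq/t$ for $t\ge1$ and $0<\mu\le\frac34$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}

We have not found (i) in the literature, but it is a short consequence of a classical formula and may be known.

\begin{proof}
(i) Let $\Lambda_1=\sup_x(B(x)-t)/x$ and $\Lambda_2=\inf_x(B(x)+t)/x$, with $x\in(0,1]$. Then $N(B)\le t$ if and only if $\Lambda_1\le\Lambda_2$. For $\eta\ge0$, the slopes $\lambda$ with $|B(x)-\lambda x|\le t+\eta x$ on $[0,1]$ form an interval of length $(\Lambda_2-\Lambda_1+2\eta)_+$. The right derivative of the expected length at $\eta=0$ is therefore $2\PP(N(B)\le t)$.

Put $c=t+\eta$. By Anderson's formula~\cite{Anderson}, a Brownian bridge from $(0,0)$ to $(1,y)$, $|y|<c$, stays between the lines $\pm(t+\eta x)$ with probability
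\[
\sum_{j\in\mathbb Z}(-1)^je^{2jty-2j^2tc}.
\]
Conditioning on $B(1)$ turns integration over $\lambda$ into integration over $y=B(1)-\lambda$. Thus the expected length is
\[
2c+\sum_{j\ge1}(-1)^j\,\frac{e^{-2j(j-1)tc}-e^{-2j(j+1)tc}}{jt}.
\]
Half its derivative at $c=t$ is $\sum_{j\ge0}(-1)^j(2j+1)q^{j(j+1)/2}$. By Jacobi's identity this is the stated product.

(ii) The process $V(u)=-uB(1/u)$ is a Brownian motion, and
\begin{equation}\label{inversion}
T_B(0,1/u,1/u')=\frac{V(u)-V(u')}{u+u'},\qquad1\le u'<u.
\end{equation}
Let $Z(u)=V(u)+tu-\min_{1\le u'\le u}(V(u')+tu')$. This is a reflected Brownian motion with drift $t$ and $Z(1)=0$. By~\eqref{inversion}, $A(B)\ge t$ if and only if $Z(u)$ hits the line $2tu$. The function
\[
\varphi(z,u)=e^{-4t^2u}\big(e^{2tz}+\tfrac12e^{-4tz}\big)
\]
satisfies $\varphi_u+t\varphi_z+\frac12\varphi_{zz}=0$ and $\varphi_z(0,u)=0$. Hence $\varphi(Z(u),u)$, stopped at the line, is a bounded martingale. It starts at $3q/2$. On the line its value lies in $[1,1+q^3/2]$. If the line is never hit, it tends to $0$, since $Z(u)/u\to t$. Optional stopping gives both bounds.

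(iii) Let $M$ be the maximal gap between $B$ and its concave majorant on $[0,1]$. Then $2Q(B)$ is the larger of the values of $M$ for $B$ and for $-B$. By~\cite[Theorem 1]{BP}, $M$ has the law of $\max_i\sqrt{L_i}M_i$. Here $(L_i)$ is the uniform stick-breaking sequence, and the $M_i$ are i.i.d., independent of $(L_i)$, with tail
\[
\bar F(y)=2\sum_{j\ge1}(4j^2y^2-1)e^{-2j^2y^2}.
\]
For $y^2\ge\log2$ one has $\sum_{j\ge2}4j^2y^2e^{-2(j^2-1)y^2}<1$, and hence $\bar F(y)\le8y^2e^{-2y^2}$. The points $L_i$ have intensity $du/u$ on $(0,1)$. So for $x^2\ge\log2$,
\[
\PP(M\ge x)\le\int_0^1\bar F(x/\sqrt u)\,\frac{du}u=2\int_x^\infty\bar F(y)\,\frac{dy}y\le4e^{-2x^2}.
\]
For smaller $x$ the last bound exceeds $1$. Take $x=2t$.

(iv) By~\eqref{psi}, the contrasts with $m>\frac34$ or $b\le\frac34$ have variance at most $3/32$, and their supremum has mean at most $\EE\|B\|_\infty\le2$. By Gaussian concentration~\cite[Theorem 5.8]{BLM}, it exceeds $t\ge2$ with probability at most $e^{-16(t-2)^2/3}\le Cq/t$. The range $1\le t\le2$ is covered by enlarging $C$.

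It remains to treat $m=\mu$. Put $L=1/\mu-1$, $y_0=t(L+2)$, and $\theta=y_0/L$. By~\eqref{inversion} and symmetry, we must bound the probability that a Brownian motion $W$ satisfies
\[
W(L)-W(u)\ge y_0+tu\qquad\text{for some }u\in[0,L].
\]
Given $W(L)=y_0+z$ with $z<0$, this is the probability that a bridge crosses a line. It equals $e^{4t(L+1)z/L}\le e^{2\theta z}$. The density of $W(L)$ at $y_0+z$ is at most $(2\pi L)^{-1/2}e^{-y_0^2/2L}e^{-\theta z}$. Integrating over $z<0$ and $z>0$ gives the bound
\[
\frac{2e^{-y_0^2/2L}}{\theta\sqrt{2\pi L}}\le\frac q{2\sqrt\pi\,t},
\]
because $\theta\sqrt L=y_0/\sqrt L\ge\sqrt8\,t$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $\xi_1,\dots,\xi_n$ be independent and centered, with common variance $\sigma^2>0$ and $\EE e^{c_0|\xi_i|}\le C_0$ for some $c_0>0$. Let $H_n$ be $\sqrt n/\sigma$ times the antiderivative of the step function $\xi$. There is a coupling such that, with $C=C(\sigma,c_0,C_0)$,
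\[
\PP\big(\|H_n-B\|_\infty>C(\log n+y)/\sqrt n\big)\le e^{-y}\qquad\text{for all }y\ge0.
\]
\end{lemma}
\begin{proof}
For large $\beta$ one has $\EE|\xi_i|^3e^{|\xi_i|/\beta}\le\beta\sigma^2$. Under this condition, Sakhanenko's theorem~\cite[Theorem 1]{Zaitsev} couples the $\xi_i$ with independent $\eta_i\sim\mathcal N(0,\sigma^2)$ so that
\[
\EE\exp\Big(\frac c\beta\max_{j\le n}\Big|\sum_{i\le j}(\xi_i-\eta_i)\Big|\Big)\le1+\frac{\sigma\sqrt n}\beta,
\]
with an absolute constant $c>0$. Apply Markov's inequality and fill in the cells with Brownian bridges. The largest of these bridges exceeds $z$ in absolute value with probability at most $2ne^{-2nz^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the antiderivative of $\epsilon$. By Lemma~\ref{lem:N}, $\Delta\le N(H)$.

(c) On the grid, $\sqrt nH/\sigma$ agrees with a Brownian motion. Apply Lemma~\ref{lem:N} and parts (i) and (ii) of Lemma~\ref{lem:BM}.

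(a) Condition~\eqref{moments} gives $\log\EE e^{\theta\epsilon_i}\le v\theta^2/(2-2\kappa|\theta|)$ for $\kappa|\theta|<1$, see~\cite[Theorem 2.10]{BLM}. After dividing $\epsilon$ and $\delta$ by $\sqrt{v+5\kappa\delta}$, we may therefore assume that
\[
t^2=n\delta^2,\qquad\EE e^{\theta\epsilon_i}\le e^{\theta^2/2}\quad\text{for }|\theta|\le5\delta.
\]
Put $x=n\delta$ and $S_j=\epsilon_1+\dots+\epsilon_j$. If $A(H)\ge\delta$, there are integers $0<m<b\le n$ with $(S_m+x)/m\le(S_b-S_m-2x)/(b-m)$. Any $\lambda$ between these two numbers satisfies
\begin{equation}\label{legs}
\lambda m-S_m\ge x,\qquad S_b-S_m-\lambda(b-m)\ge2x.
\end{equation}
We estimate this descent and this ascent separately. Let $\theta_1,\theta_2>0$ and $\rho\ge0$.

\emph{Descent with slope $\lambda'$.} Let $\nu_1$ be the first $j$ with $\lambda'j-S_j\ge x$. If $\EE e^{\theta_1(\lambda'-\epsilon_i)}\le e^\rho$ for all $i$, optional stopping gives
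\[
\EE[e^{-\rho\nu_1};\ \nu_1\le n]\le e^{-\theta_1x}.
\]

\emph{Ascent with slope $\lambda''$.} Start the walk $Z_j=(Z_{j-1}+\epsilon_j-\lambda'')_+$ from $0$ at a stopping time, and let $\nu_2$ be the number of steps it needs to reach $[2x,\infty)$. Put $\nu_2=\infty$ if this does not happen by time $n$. Suppose that $\EE e^{\theta_2(\epsilon_i-\lambda'')}$ and $\EE e^{-\theta_1(\epsilon_i-\lambda'')}$ are at most $e^\rho$. The convex function $\varphi(z)=\theta_1e^{\theta_2z}+\theta_2e^{-\theta_1z}$ is minimal at $0$, so $\varphi(z_+)\le\varphi(z)$. Hence $e^{-\rho j}\varphi(Z_j)$ is a supermartingale. Conditionally on the past at the starting time,
\[
\EE[e^{-\rho\nu_2};\ \nu_2<\infty]\le\frac{\varphi(0)}{\varphi(2x)}\le\Big(1+\frac{\theta_2}{\theta_1}\Big)e^{-2\theta_2x}.
\]

Suppose that~\eqref{legs} holds with some $\lambda\le-2\delta$. Then the descent with slope $-2\delta$ is completed by time $n$. Taking $\theta_1=4\delta$ and $\rho=0$ bounds the probability by $e^{-4t^2}$.

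Suppose that~\eqref{legs} holds with some $\lambda\ge\delta$. Then the ascent with slope $\delta$, started at time $0$, is completed by time $n$. Taking $\theta_1=\delta$, $\theta_2=3\delta$, and $\rho=3\delta^2/2$ bounds the probability by $4e^{\rho n-6t^2}\le4e^{-4t^2}$.

Cover the remaining range $[-2\delta,\delta]$ by intervals of length $\eta=2/(5x)$, whose centers $c$ lie in that range and are spaced $\eta$ apart. Suppose that~\eqref{legs} holds with $|\lambda-c|\le\eta/2$. Then the descent with slope $c+\eta/2$, followed by the ascent with slope $c-\eta/2$, is completed by time $n$. Take
\[
\theta_1=3\delta-c,\qquad\theta_2=3\delta+c,\qquad\rho=\theta_1\theta_2/2+1/n.
\]
The moment conditions above hold because $\theta_1^2/2+\theta_1c=\theta_2^2/2-\theta_2c=\theta_1\theta_2/2$ and $\theta_i\eta/2\le1/n$. Since $\theta_2/\theta_1\le2$, the probability is at most
\[
3e^{\rho n-\theta_1x-2\theta_2x}=3e\cdot e^{-4t^2}e^{-n(c+\delta)^2/2}.
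\]
The last factor sums over $c$ to at most $1+\sqrt{2\pi/n}/\eta=1+\frac52\sqrt{2\pi}\,t$. Altogether,
\[
\PP(A(H)\ge\delta)\le(13.2+51.2t)e^{-4t^2}.
\]
The same holds for $-H$, and (a) follows.

(b) Add to each $\epsilon_i$ an independent centered normal variable, so that the sum $\xi_i$ has variance $v$. If $N(H)\ge\delta$, then some grid contrast of $\epsilon$ has absolute value at least $\delta$. With conditional probability at least $\frac12$, the added noise does not decrease this absolute value. Now put $t=\delta\sqrt{n/v}$ and apply Lemma~\ref{lem:coupling} with $y=4t^2$. With $e_n=C(\log n+t^2)/\sqrt n$, we get
\[
\PP(\Delta\ge\delta)\le2\big(3e^{-4(t-e_n)_+^2}+e^{-4t^2}\big)\le8e^{-4t^2+8te_n}.
\]
Since $t\log n\le t^3+(\log n)^{3/2}$ and $t/\sqrt n=\delta/\sqrt v$, this is at most $Ce^{-4t^2(1-C_1\delta)}$ for some $C_1=C_1(v,\kappa)$. For $\delta\le1/(2C_1)$, use $1-C_1\delta\ge1/(1+2C_1\delta)$. For larger $\delta$, the claim follows from~\eqref{old} once $C\ge14C_1v+8\kappa$.
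\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Apply Lemma~\ref{lem:coupling} with $y=5t^2$. Outside an event of probability $e^{-5t^2}$, the coupling error is at most $e_n=C(\log n+t^2)/\sqrt n$, and $te_n\to0$. By Proposition~\ref{prop:onesided} and Lemma~\ref{lem:BM}, uniformly in $f$,
\[
\PP(\Delta\ge t\sigma/\sqrt n)\le\PP\big(\max\{A(B),Q(B),D_\mu(B)\}\ge t-e_n\big)+e^{-5t^2}=\big(\tfrac32+o(1)\big)e^{-4t^2}.
\]

For the lower bound, let $f$ equal $-R$ on the last cell and $0$ elsewhere. Then $s_0(f)=0$. For grid points $0<m<b\le1-\frac1n$, consider the $0$-certificate $(0,m,b)$, $(m,1-\frac1n,1)$. Its first contrast is $T_Y(0,m,b)=T_\epsilon(0,m,b)$, and its second tends to $-\infty$ as $R\to\infty$. Theorem~\ref{thm:maxmin} and Fatou's lemma give, for $\delta>0$,
\begin{equation}\label{lower}
\sup_{f\in X_0}\PP(s_0(Y)\ge\delta)\ge\PP\Big(\sup_{0<m<b\le1-1/n}T_\epsilon(0,m,b)\ge\delta\Big).
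\end{equation}
Here we used again that a positive supremum is attained on the grid. For $\delta=t\sigma/\sqrt n$, the coupling and Brownian scaling bound the right side from below by
\[
\PP\big(\sqrt{1-1/n}\,A(B)\ge t+e_n\big)-e^{-5t^2}.
\]
By Lemma~\ref{lem:BM}(ii), this is $(\frac32+o(1))e^{-4t^2}$.
\end{proof}

\subsection{Thresholding and minimax optimality}

As in~\cite{BMSW}, estimate the number of modes by $k_\delta(Y)=\#\{k\ge0:s_k(Y)\ge\delta\}$. Let $\mathcal F_{2\delta}$ be the set of $f\in X$ all of whose positive signatures are at least $2\delta$. For $f\in\mathcal F_{2\delta}$, the event $\Delta<\delta$ implies $k_\delta(Y)=\peaks(f)$. So every bound in Theorem~\ref{thm:main} also bounds the probability of miscounting. Overestimation can be controlled more precisely, and without any assumption on $f$.

\begin{corollary}\label{cor:over}
For Gaussian noise, $\delta=t\sigma/\sqrt n$, and $q=e^{-4t^2}$, one has
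\[
\PP\big(k_\delta(Y)>\peaks(f)\big)\le\tfrac32q+8q^2\qquad\text{for all }f\text{ and }n.
\]
For fixed $t$, the supremum of the left side over $f$ has lower limit at least $3q/(2+q^3)$ as $n\to\infty$.
\end{corollary}
\begin{proof}
For $k=\peaks(f)$, the event is $s_k(Y)-s_k(f)\ge\delta$. The upper bound follows from Proposition~\ref{prop:onesided} and Lemma~\ref{lem:BM}(ii),(iii). For the lower bound, let $n\to\infty$ in~\eqref{lower} and use Lemma~\ref{lem:BM}(ii).
\end{proof}

At level $5\%$, the threshold $0.95\,\sigma/\sqrt n$ is therefore valid for all $n$, while $0.92\,\sigma/\sqrt n$ is not. The threshold in~\cite{BMSW} is $2.72\,\sigma/\sqrt n$.

We now allow arbitrary estimators $\hat s$ and $\hat k$. For Gaussian noise, define
\[
R_{\rm sig}=\inf_{\hat s}\sup_{f\in X}\PP\Big(\sup_k|\hat s_k-s_k(f)|\ge\delta\Big),\qquad
R_{\rm mod}=\inf_{\hat k}\sup_{f\in\mathcal F_{2\delta}}\PP\big(\hat k\ne\peaks(f)\big).
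\]

\begin{theorem}\label{thm:minimax}
There are absolute constants $c,C,t_0>0$ such that for $t\ge t_0$, $n\ge t^2+1$, and $\delta=t\sigma/\sqrt n$,
\[
c\,t^{-1/2}e^{-4t^2}\le R_{\rm mod}\le R_{\rm sig}\le C\,t^{-1/2}e^{-4t^2}.
\]
The upper bound is attained by
\[
\hat s_k=\Big(s_k(Y)-\frac{\log t}{16t}\,\frac\sigma{\sqrt n}\Big)_+,\qquad\hat k=\#\{k:\hat s_k\ge\delta\}.
\]
\end{theorem}
\begin{proof}
Thresholding any $\hat s$ at $\delta$ shows that $R_{\rm mod}\le R_{\rm sig}$. Put $\beta=\log t/(16t)$. If the displayed estimator errs by at least $\delta$, then $\sqrt n(s_k(Y)-s_k(f))/\sigma$ is at least $t+\beta$ or at most $-(t-\beta)$ for some $k$. By Proposition~\ref{prop:onesided} and Lemma~\ref{lem:BM}, this has probability at most
\[
Ce^{-4(t+\beta)^2}+Ct^{-1}e^{-4(t-\beta)^2}\le Ct^{-1/2}e^{-4t^2}.
\]

For the lower bound, we test one signal without modes against $K=\lfloor t\rfloor$ signals with one mode. Put $b=1-\frac1n$ and $d=\lceil2(n-1)/t^2\rceil$. For $1\le i\le K$, let
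\[
m_i=\frac{\lfloor(n-1)/3\rfloor+id}n,\qquad x_i=\frac{m_i}b,\qquad\psi_i=\psi_{(0,m_i,b)}.
\]
Then $|x_i-\frac13|\le3/t$, and $x_j-x_i\ge2(j-i)/t^2$ for $j>i$. The function $x(1-x)/(1+x)^2$ takes its maximum $\frac18$ at $x=\frac13$. So by~\eqref{psi},
\[
\|\psi_i\|_{L^2}^2=b\,\frac{x_i(1-x_i)}{(1+x_i)^2}=\frac18-O(t^{-2}).
\]
Let $f^0=-R\,\mathbf 1_{[b,1]}$ and $f^i=f^0+2\delta\psi_i/\|\psi_i\|_{L^2}^2$. The signal $f^0$ has no mode and each $f^i$ has exactly one. For large $R$, the certificate $(0,m_i,b)$, $(m_i,b,1)$ shows that $s_0(f^i)\ge2\delta$. Thus all these signals lie in $\mathcal F_{2\delta}$.

Write $\PP_0$ for the law under $f^0$. The likelihood ratio of $f^i$ is $L_i=\exp(u_iZ_i-u_i^2/2)$. Here $Z_i$ is the standardized contrast $T_Y(0,m_i,b)$, which is standard normal under $\PP_0$, and
\[
u_i=2t/\|\psi_i\|_{L^2}\in[\sqrt{32}\,t,\ \sqrt{32}\,t+C/t].
\]
Let $L=K^{-1}\sum_iL_i$. For any $\hat k$, the error under $f^0$ plus the average error under the $f^i$ is at least $\PP_0(\hat k\ne0)+\EE_0[L;\hat k=0]\ge\EE_0\min\{1,L\}$. Moreover, $L\ge1$ as soon as some $Z_i$ reaches
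\[
z=\sqrt8\,t+\frac{\log t}{\sqrt{32}\,t}+\frac Ct.
\]
Hence $2R_{\rm mod}\ge\PP_0(\max_iZ_i\ge z)$.

Up to a common sign, the $Z_i$ are standardized values of a Brownian bridge at the times $x_i$. For $i<j$ their correlation is therefore
\[
\varrho=\sqrt{\frac{x_i(1-x_j)}{x_j(1-x_i)}}\le\sqrt{\frac{x_i}{x_j}}\le1-\frac{j-i}{t^2}.
\]
Consider $Z_i+Z_j$, and use that $e^{y^2/2}\bar\Phi(y)$ is decreasing and $z^2\ge8t^2$. This gives
\[
\PP_0(Z_i\ge z,\ Z_j\ge z)\le\bar\Phi\big(z\sqrt{2/(1+\varrho)}\big)\le\bar\Phi(z)e^{-z^2(1-\varrho)/4}\le\bar\Phi(z)e^{-2(j-i)}.
\]
Bonferroni's inequality yields $\PP_0(\max_iZ_i\ge z)\ge\frac12K\bar\Phi(z)\ge ce^{-z^2/2}$. Finally, $z^2/2=4t^2+\frac12\log t+O(1)$.
\end{proof}

\subsection{The whole sequence of errors}

\begin{theorem}\label{thm:lp}
Let $2<p<\infty$. Under~\eqref{moments}, for all $f$ and $n$,
\[
\EE\|s(Y)-s(f)\|_{\ell^p}^2\le C(p,v,\kappa)/n.
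\]
For Gaussian noise there is $C_p$ such that, for all $f$, $n$, and $t>0$,
\[
\PP\big(\|s(Y)-s(f)\|_{\ell^p}\ge(C_p+t)\sigma/\sqrt n\big)\le e^{-4t^2}.
\]
In contrast, for Gaussian noise, $f=0$, and large $n$, one has $\EE\|s(Y)-s(f)\|_{\ell^2}^2\ge c\sigma^2(\log n)/n$.
\end{theorem}
\begin{proof}
Choose $1/p<\gamma<1/2$, and let $H$ be the antiderivative of $\epsilon$. The Marcinkiewicz--Zygmund inequality gives $\EE|\sqrt n(H(x)-H(x'))|^j\le C_j|x-x'|^{j/2}$ for every $j\ge2$, uniformly in $n$. By Kolmogorov's continuity criterion, $\EE[H]_\gamma^2\le C/n$. Proposition~\ref{prop:lp} gives the first claim.

By the same proposition, $\epsilon\mapsto\|s(f+\epsilon)-s(f)\|_{\ell^p}$ is $(8n)^{-1/2}$-Lipschitz for the Euclidean norm on $\RR^n$. The second claim now follows from Gaussian concentration~\cite[Theorem 5.6]{BLM}.

For the last claim, put $\pi_0=\bar\Phi(1)/4$. Fix $k$ with $k+1\le\pi_0n/6$, and let $w=\lfloor\pi_0n/(6k+6)\rfloor$. There are at least $(k+1)/\pi_0$ disjoint groups of three adjacent blocks of $w$ cells. Call a group good if the noise sums to at least $\sigma\sqrt w$ on its middle block and to at most $0$ on each outer block. Groups are good independently, with probability $\pi_0$. So with probability at least $\frac12$ there are $k+1$ good groups. Their pairs of adjacent blocks form a $k$-certificate, which shows that $s_k(Y)\ge\sigma\sqrt w/(4n)$. Thus $\EE s_k(Y)^2\ge c\sigma^2/(n(k+1))$. Sum over $k$.
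\end{proof}

\section{Taut strings}\label{sec:strings}

It remains to prove the deterministic results of Section~\ref{sec:signatures}. Fix $f\in X$ and $\alpha\ge0$. We call $g\in X$ a \emph{string at level $\alpha$} if $\|G-F\|_\infty\le\alpha$ and
\[
G=F+\alpha\ \text{ at $1$ and at every up-jump of $g$},\qquad
G=F-\alpha\ \text{ at every down-jump of $g$}.
\]
The endpoint $1$ thus behaves like an up-jump.

\begin{remark}[The right endpoint]
The taut string in the arXiv version of~\cite{BMSW} satisfies $G(1)=F(1)$, a condition that the Kolmogorov ball does not impose. The mode-minimizing theorem there needs this side condition on the competitors as well. For example, $f=(0,1,0)$ has $s_0(f)=1/12$, whereas the string with $G(1)=F(1)$ keeps its mode for all $\alpha<1/9$. Our results concern the signatures as they are defined in~\cite{BMSW}. They are computed by the string above, see~\eqref{count}.
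\end{remark}

The following lemma adapts the merging argument of~\cite[Section 6]{BMSW} to our endpoint condition.

\begin{lemma}\label{lem:path}
There is a continuous family $(g^\alpha)_{\alpha\ge0}$ of strings, with $g^0=f$, whose set of up-jumps and set of down-jumps both decrease with $\alpha$.
\end{lemma}
\begin{proof}
Suppose that $g^\alpha$ has been constructed. For $\beta>\alpha$, let $G^\beta$ interpolate linearly between the value $0$ at $0$, the values $F\pm\beta$ at the jumps of $g^\alpha$ according to their signs, and the value $F(1)+\beta$ at $1$. Then $\|G^\beta-G^\alpha\|_\infty\le\beta-\alpha$, so $\|G^\beta-F\|_\infty\le\beta$. Hence $g^\beta$ is a string up to and including the first level at which a jump vanishes. Restart at that level. There are at most $n-1$ restarts.
\end{proof}

Call a triple \emph{positive} for $g^\alpha$ if $m$ is an up-jump, $b$ is a down-jump, and $a$ is a down-jump or $0$. Call it \emph{negative} if $m$ is a down-jump, $a$ is an up-jump, and $b$ is an up-jump or $1$. Inserting the values of $F-G^\alpha$ into the definition of the contrast gives
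\begin{equation}\label{contact}
\pm T_f(\tau)=\pm T_{g^\alpha}(\tau)+\alpha,
\end{equation}
with the upper sign for positive and the lower sign for negative triples.

\begin{proof}[Proof of Theorem~\ref{thm:maxmin}]
Let $(\tau_i)$ be a $k$-certificate, and suppose that $\|F-G\|_\infty<\min_i(-1)^iT_f(\tau_i)$. By~\eqref{psi}, $(-1)^iT_g(\tau_i)>0$ for all $i$. The points $m_i$ cut $[0,1]$ into intervals $K_0,\dots,K_{2k+2}$, with $[a_i,m_i]\subset K_i$ and $[m_i,b_i]\subset K_{i+1}$. On each of the $k+1$ intervals with odd index, $g$ therefore takes a value larger than some value on each of the two neighboring intervals. So $\peaks(g)>k$. This proves that $s_k(f)$ is at least the right side of the formula. The argument does not require $g$ to be a step function.

Conversely, suppose that $\peaks(g^\alpha)>k$. Split the jumps of $g^\alpha$ into maximal runs of equal sign. Let $R_0,\dots,R_{2k+1}$ be consecutive runs, beginning with the first run of up-jumps. Choose $m_i\in R_i$ \emph{arbitrarily}. Let $a_i$ be the last jump before $R_i$, or $0$ if there is none. Let $b_i$ be the first jump after $R_i$, or $1$ if there is none. These triples form a $k$-certificate, and they are alternately positive and negative. On $[a_i,b_i]$ the string is monotone and jumps at $m_i$, so $(-1)^iT_{g^\alpha}(\tau_i)>0$. By~\eqref{contact},
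\begin{equation}\label{witness}
\min_i(-1)^iT_f(\tau_i)>\alpha.
\end{equation}
If $\alpha$ equals the right side of the formula, this is impossible. Then $g^\alpha\in X_k$, and hence $s_k(f)\le\alpha$.
\end{proof}

The proof also shows that
\begin{equation}\label{count}
s_k(f)\le\alpha\iff\peaks(g^\alpha)\le k.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:onesided}]
In any certificate, $(-1)^iT_h(\tau_i)\le\max\{A(H),Q(H)\}$, since only $\tau_0$ can start at $0$. Theorem~\ref{thm:maxmin} gives the upper bound.

For the lower bound, call a level $\alpha$ \emph{special} if $g^\alpha$ has a jump in $(0,\frac34]$ and all its jumps there are up-jumps. By Lemma~\ref{lem:path}, these nonempty finite sets of jumps are nested. So there is $\mu\in(0,\frac34]$ that is an up-jump at every special level. If no level is special, put $\mu=\frac34$.

We may assume that $s_k(f)>0$. Let $0\le\alpha<s_k(f)$, and take the certificate in~\eqref{witness}. If $\alpha$ is special, then $\mu\in R_0$, and we choose $m_0=\mu$. If $\alpha$ is not special, then $a_0>0$, or $m_0>\frac34$, or $b_0\le\frac34$. In every case $(-1)^iT_h(\tau_i)\ge-\max\{D_\mu(H),Q(H)\}$ for all $i$. Hence
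\[
s_k(f+h)\ge\alpha-\max\{D_\mu(H),Q(H)\}.
\]
Let $\alpha$ increase to $s_k(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
We compute the derivative of $s$ outside finitely many hyperplanes.

Suppose that $a,m,b$ are consecutive among $0$, the jumps of $g^\alpha$, and $1$. The height of the jump at $m$ is then a nonzero multiple of $T_f(a,m,b)$ plus a multiple of $\alpha$. Only finitely many coefficients can occur, and contrasts of different triples are not proportional. So, outside finitely many hyperplanes, $f$ has the following two properties: the jumps of $g^\alpha$ vanish one at a time, and the linear forms $0$ and $\pm T(\tau)$, for grid triples $\tau$, take pairwise different values at $f$. Call such $f$ \emph{generic}. When a jump $m$ vanishes, call $(a,m,b)$ a \emph{merge triple}.

List the signs of the jumps, with a final $+$ for the endpoint $1$. The number of modes is the number of adjacent pairs $(+,-)$. Deleting one sign changes this number only if the deleted sign is the middle of $(-,+,-)$, the middle of $(+,-,+)$, or an initial $+$ followed by $-$. In these cases the number drops by one, and the merge triple is positive or negative just below the merging level. At that level the string is constant on $[a,b]$. So by~\eqref{contact} and continuity, the level equals $\pm T_f(a,m,b)$.

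By~\eqref{count}, each positive signature of a generic $f$ is therefore of the form $s_k(f)=\pm T_f(\tau_k)$, with distinct merge triples $\tau_k$. By Theorem~\ref{thm:maxmin} and genericity, these identities persist near $f$, and the other signatures remain zero. Thus the derivative of $s$ at $f$ in direction $h$ has the entries $\pm T_h(\tau_k)$, followed by zeros.

If $\tau=(a,m,b)$ merges before $\tau'$, then no point of $\tau'$ lies in $(a,b)$. So $\psi_{\tau'}$ is constant on $(a,b)$, while $\int\psi_\tau=0$. The functions $\psi_{\tau_k}$ are therefore \emph{orthogonal}. Bessel's inequality and~\eqref{psi} give
\[
\sum_kT_h(\tau_k)^2\le\tfrac18\|h\|_{L^2}^2.
\]

Next, for every triple,
\[
|T_h(\tau)|\le[H]_\gamma\,\frac{lr^\gamma+rl^\gamma}{l+r}\le2[H]_\gamma\min\{l,r\}^\gamma.
\]
By induction over the merges, a constant piece of the string of length $L$ contains at most $(L/x-1)_+$ completed merges with $\min\{l,r\}\ge x$. So there are at most $1/x$ such merges in total, and the $i$th largest value of $\min\{l,r\}$ is at most $1/i$. Hence
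\[
\sum_k|T_h(\tau_k)|^p\le(2[H]_\gamma)^p\sum_{i\ge1}i^{-\gamma p}.
\]

If $f$ is generic, then so are all but finitely many points of the segment from $f$ to $f+h$. Integrating the two derivative bounds along this segment proves the proposition for generic $f$. The general case follows by continuity.
\end{proof}

\end{document}
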